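\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{mathrsfs}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}

\title{\Large\textbf{The Self-repelling Burglar\\ from a Stationary Brownian Motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yu proved that, given its local time profile $L_1$, the position at time $1$ of the polynomially self-repelling motion has a density proportional to $\sqrt{L_1}$ on an explicit interval. We give a short proof, which computes the joint law of profile and position from one two-sided Brownian path started from Lebesgue measure. It needs no It\^o measure, no flow property and no passage to a limit. The same computation gives Dumaz's theorem for the true self-repelling motion.
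\end{abstract}

{\bf Classification}. 60J55, 60K35.

\section{Introduction}\label{sec:intro}

Consider a continuous real process $X=(X_t,\,t\ge0)$ with $X_0=0$ whose local times $L_t(x)$ are jointly continuous in $(t,x)$. Thus, for all $t\ge0$ and Borel $h\ge0$,
\begin{equation}\label{eq:occ}
\int_0^t h(X_s)\,\dd s=\int_\R h(x)L_t(x)\,\dd x .
\end{equation}
The profile $L_t:=L_t(\cdot)$ belongs to $\cE:=C_c(\R,\R_+)$, which we equip with the $\sigma$-field generated by the evaluations.

In the \emph{burglar problem} one observes $L_1$ and asks for the conditional law of $X_1$. Conditioning on local times goes back to Aldous~\cite{Aldous} and to Warren and Yor~\cite{WY}, who treated the Brownian case. Dumaz~\cite{Dumaz} solved the problem for the true self-repelling motion (TSRM) of T\'oth and Werner~\cite{TW}, by approximation from a lattice walk. Yu~\cite{YuBurglar} recently solved it for the polynomially self-repelling motion (PSRM), using Bismut's decomposition of the It\^o measure. The purpose of this note is to give a simpler proof of Yu's theorem.

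\bigskip

The process PSRM$_\alpha$, $\alpha>0$, was constructed in~\cite{YuPSRM} and, as the scaling limit of T\'oth's polynomially self-repelling walk~\cite{Toth}, in~\cite{KMMP}. It is continuous and has jointly continuous local times. For $a>0$ and $r\in\R$, put
$$
\tau_a^r:=\inf\{t\ge0:\,L_t(r)>a\},\qquad L^{a,r}:=L_{\tau_a^r}.
$$
We use two further facts from the construction, the Ray--Knight law of a single profile and the scaling property; see~\cite[Definition~1.1 and Propositions~4.4(iv), 4.5]{YuPSRM}. Both are also inputs of~\cite{YuBurglar}.

\begin{proposition}[\cite{YuPSRM}]\label{prop:input}
Let $X$ be PSRM$_\alpha$ and $\beta:=(2\alpha+1)^{-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $a>0$ and $r\in\R$, the time $\tau_a^r$ is almost surely finite. Read from $r$ to the right and to the left, $L^{a,r}$ is a pair of independent $\beta\cdot\mathrm{BESQ}^1$ processes with initial value $a$. The right branch is absorbed at its first zero in $[r\vee0,\infty)$, and the left branch at its first zero in $(-\infty,r\wedge0]$. Until then they are reflected at $0$.
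\item For each $c>0$, the process $(c^{-1/2}X_{ct})_{t\ge0}$ has the law of $X$.
\end{enumerate}
\end{proposition}

We keep the notation of~\cite{YuBurglar} for the admissible interval. If the support of $f\in\cE$ is an interval $[\ell_f,r_f]$ containing $0$, the zeros of $f$ in $(\ell_f,r_f)$ are called \emph{cut-points}, and they form a set $\cC_f$. We write $f\in\sL$ when, in addition, $\cC_f$ does not meet both $\R_-$ and $\R_+$. In that case
\begin{equation}\label{eq:I}
I(f):=
\begin{cases}
[\ell_f,r_f] & \text{if }\cC_f=\varnothing,\\
[\sup\cC_f,r_f] & \text{if $\cC_f$ meets }\R_+,\\
[\ell_f,\inf\cC_f] & \text{if $\cC_f$ meets }\R_-.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem~1.3]{YuBurglar}}]\label{thm:main}
Let $X$ be PSRM$_\alpha$, for any $\alpha>0$. Then $L_1\in\sL$ almost surely, and the conditional law of $X_1$ given $L_1$ is
$$
\frac{\sqrt{L_1(r)}}{\int_{I(L_1)}\sqrt{L_1(x)}\,\dd x}\,\ind_{\{r\in I(L_1)\}}\,\dd r .
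$$
\end{theorem}

The idea is the following. In law, $L^{a,r}$ is a piece of $\beta w^2$, where $w$ is a two-sided Brownian path pinned at $r$. Once the height $w(r)$ is integrated against Lebesgue measure, the law of $w$ no longer depends on $r$. The piece that is kept depends only on which excursion interval of $w$ contains $r$, and that interval is the admissible one. So all that varies as $r$ moves within it is the Jacobian of $a=\beta w(r)^2$, which is a multiple of $\sqrt a$.

The proof in~\cite{YuBurglar} isolates the excursion containing $r$, reattaches the rest of the profile by a property of the flow, and compares the two possible signs of $r$. It shows separately that $L_1\in\sL$, that $X_1\in I(L_1)$ and that $I(L_t)$ is locally constant, and it reaches time $1$ by shrinking a time window. By keeping the whole Brownian path we avoid these steps. Every assertion of the theorem is read from one identity,~\eqref{eq:joint} below.

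Several ingredients are borrowed. The change of variables from $t$ to $(a,r)$ appears in~\cite{TW,Dumaz,YuBurglar}, and the same Jacobian produces the square root in~\cite{YuBurglar}. Dumaz~\cite{Dumaz} observed that scaling allows one to randomize time, because time is the area under the profile. She also showed that the weight of a lattice profile does not depend on the position within $I$; Section~\ref{sec:stat} can be seen as a continuum form of that fact. Brownian motion started from Lebesgue measure is classical, and for its relation to Bismut's decomposition we refer to Pitman~\cite{Pitman}. The contribution here is to represent the entire profile, cut-points included, by this one path.

\paragraph{Structure of the paper.}
Section~\ref{sec:stat} contains two elementary lemmas on Brownian paths. Section~\ref{sec:burglar} proves Theorem~\ref{thm:main} and then the corresponding theorem for TSRM.

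\section{Stationary Brownian motion}\label{sec:stat}

Let $W=(W(x),\,x\in\R)$ be a standard two-sided Brownian motion with $W(0)=0$. For $b,r\in\R$, set
$$
B^{b,r}:=b+W-W(r).
$$
Seen from $r$, the two halves of $B^{b,r}$ are independent Brownian motions started from $b$. Define a $\sigma$-finite measure $\M$ on $C(\R,\R)$ by
$$
\int H(w)\,\M(\dd w):=\E\int_\R H(b+W)\,\dd b .
$$

\begin{lemma}\label{lem:stat}
For every $r\in\R$ and measurable $H\ge0$,
$$
\int_\R\E\bigl[H(B^{b,r})\bigr]\,\dd b=\int H(w)\,\M(\dd w).
$$
\end{lemma}

\begin{proof}
Use Tonelli's theorem and, for fixed $W$, translate $b$ by $W(r)$.
\end{proof}

Call a continuous path $w$ \emph{regular} if its zero set $Z$ is Lebesgue-null, is unbounded above and below, and does not contain $0$. Almost every path is regular under $\M$, and also under the law of $B^{b,r}$ when $b\neq0$. For regular $w$, let $g_x:=\max(Z\cap(-\infty,x])$ and $d_x:=\min(Z\cap[x,\infty))$, and put
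\begin{equation}\label{eq:Lambda}
\Lambda^r(w):=\beta w^2\,\ind_{[g_{r\wedge0},\,d_{r\vee0}]}\in\cE .
\end{equation}
Since $\mathrm{BESQ}^1$ is the square of a Brownian motion, Proposition~\ref{prop:input}(i) says exactly that
\begin{equation}\label{eq:RK}
L^{\beta b^2,r}\overset{\text{(d)}}{=}\Lambda^r(B^{b,r}),\qquad b\ne0,\ r\in\R .
\end{equation}
By an \emph{excursion interval} of $w$ we mean a connected component of $\R\setminus Z$.

\begin{lemma}\label{lem:path}
Let $w$ be regular and let $e=(g,d)$ be one of its excursion intervals. Then $\Lambda^r(w)$ is the same function $\Lambda^e(w)$ for all $r\in e$. This function belongs to $\sL$, is positive on $e$, and satisfies $I(\Lambda^e(w))=[g,d]$.
\end{lemma}

\begin{proof}
For $r\in e$, the interval in~\eqref{eq:Lambda} is $[g\wedge g_0,\,d\vee d_0]$, which contains $e$ and $0$ and does not depend on $r$. As $Z$ has empty interior, this interval is the support of $\Lambda^e(w)$, and the cut-points are the points of $Z$ in its interior. If $0\in e$, there are none. If $g>0$, they form the set $Z\cap[d_0,g]\subset(0,\infty)$, whose maximum is $g$. If $d<0$, they form the set $Z\cap[d,g_0]\subset(-\infty,0)$, whose minimum is $d$. In each case $\Lambda^e(w)\in\sL$, and~\eqref{eq:I} gives $[g,d]$.
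\end{proof}

We may therefore define a measure $N$ on $\sL$ by
\begin{equation}\label{eq:N}
\int\Phi(f)\,N(\dd f):=\sqrt\beta\int\sum_e\Phi\bigl(\Lambda^e(w)\bigr)\,\M(\dd w),
\end{equation}
where $e$ runs over the excursion intervals of $w$. (To list them measurably, label each by the first rational it contains in a fixed enumeration.)

\section{The burglar problem}\label{sec:burglar}

Let $X$ be PSRM$_\alpha$. We first compute the law of $(L_t,X_t)$ integrated over all times.

\begin{proposition}\label{prop:green}
For every measurable $F:\cE\times\R\to\R_+$,
\begin{equation}\label{eq:green}
\int_0^\infty\E\bigl[F(L_t,X_t)\bigr]\,\dd t=\int N(\dd f)\int_{I(f)}F(f,r)\sqrt{f(r)}\,\dd r .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:occ}, the measures $\dd t\,\delta_{X_t}(\dd r)$ and $\dd r\,\dd_tL_t(r)$ on $\R_+\times\R$ agree on rectangles, so they are equal. For fixed $r$, the Stieltjes measure $\dd_tL_t(r)$ on $\R_+$ is the image of $\dd a$ under $a\mapsto\tau_a^r$. Tonelli's theorem thus gives
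\begin{equation}\label{eq:change}
\int_0^\infty\E\bigl[F(L_t,X_t)\bigr]\,\dd t=\int_\R\dd r\int_0^\infty\E\bigl[F(L^{a,r},r)\bigr]\,\dd a .
\end{equation}
In the inner integral, substitute $a=\beta b^2$ and let $b$ run over both half-lines. By~\eqref{eq:RK} and then Lemma~\ref{lem:stat},
\begin{align*}
\int_0^\infty\E\bigl[F(L^{a,r},r)\bigr]\,\dd a
&=\int_\R\E\bigl[F(\Lambda^r(B^{b,r}),r)\bigr]\,\beta|b|\,\dd b\\
&=\int F(\Lambda^r(w),r)\,\beta|w(r)|\,\M(\dd w).
\end{align*}
Now integrate over $r$, exchange the two integrals, and split $\R\setminus Z$ into excursion intervals. The right-hand side of~\eqref{eq:change} becomes
$$
\int\M(\dd w)\sum_e\int_e F(\Lambda^e(w),r)\,\beta|w(r)|\,\dd r .
$$
For $f=\Lambda^e(w)$, the closure of $e$ is $I(f)$ by Lemma~\ref{lem:path}, and $\beta|w(r)|=\sqrt\beta\sqrt{f(r)}$ on $e$. In view of~\eqref{eq:N}, this proves~\eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
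For nonzero $f\in\cE$, write $A=A(f):=\int_\R f(x)\,\dd x$ and $\widehat f(x):=A^{-1/2}f(A^{1/2}x)$. By~\eqref{eq:occ}, $A(L_t)=t$, and $\widehat{L_t}$ is the profile at time $1$ of the process $(t^{-1/2}X_{ts})_{s\ge0}$. So Proposition~\ref{prop:input}(ii) shows that $(\widehat{L_t},t^{-1/2}X_t)$ has the law of $(L_1,X_1)$ for every $t>0$.

Given a measurable $G:\cE\times\R\to\R_+$, apply~\eqref{eq:green} to
$$
F(f,r):=\ind_{\{0<A(f)\le1\}}\,G\bigl(\widehat f,A(f)^{-1/2}r\bigr).
$$
The left-hand side is $\E[G(L_1,X_1)]$. On the right-hand side, put $r=A^{1/2}y$. Then $\widehat f\in\sL$, the variable $y$ runs over $I(\widehat f\,)$, and $\sqrt{f(r)}\,\dd r=A^{3/4}\,\widehat f(y)^{1/2}\,\dd y$. Hence
\begin{equation}\label{eq:joint}
\E\bigl[G(L_1,X_1)\bigr]=\int\nu(\dd f)\int_{I(f)}G(f,y)\sqrt{f(y)}\,\dd y ,
\end{equation}
where the measure $\nu$ on $\sL$ is the image of $\ind_{\{A\le1\}}A^{3/4}N$ under $f\mapsto\widehat f$.

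Let $S(f):=\int_{I(f)}\sqrt{f(y)}\,\dd y$. This is finite, and it is positive $\nu$-almost everywhere by Lemma~\ref{lem:path}. Taking $G$ to depend on $f$ alone, we see that the law of $L_1$ is $S(f)\,\nu(\dd f)$. In particular $L_1\in\sL$ almost surely, and~\eqref{eq:joint} reads
$$
\E\bigl[G(L_1,X_1)\bigr]=\E\biggl[\int_{I(L_1)}G(L_1,y)\,\frac{\sqrt{L_1(y)}}{S(L_1)}\,\dd y\biggr].
$$
As $G$ is arbitrary, this is the stated conditional law.
\end{proof}

\begin{remark}
The curves $\Lambda^r(w)$, $r\in\R$, are not coupled in the way the true profiles are. This does not matter, because~\eqref{eq:change} involves the law of only one profile at a time.
\end{remark}

For TSRM the Jacobian is constant, and we recover the clever burglar.

\begin{theorem}[{\cite[Theorem~1]{Dumaz}}]
If $X$ is the TSRM, then $L_1\in\sL$ almost surely and, given $L_1$, the position $X_1$ is uniform on $I(L_1)$.
\end{theorem}

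\begin{proof}
Replace $\beta w^2$ by $|w|$ in~\eqref{eq:Lambda}. By~\cite{TW}, TSRM is continuous with jointly continuous local times, $L^{|b|,r}$ has the law of $\Lambda^r(B^{b,r})$ for $b\ne0$, and $(c^{-2/3}X_{ct})_{t\ge0}$ has the law of $X$. Lemmas~\ref{lem:stat} and~\ref{lem:path} are unchanged. The substitution $a=|b|$ gives the weight $1/2$ instead of $\beta|b|$. So~\eqref{eq:green} holds without the factor $\sqrt{f(r)}$, once $\sqrt\beta$ is replaced by $1/2$ in~\eqref{eq:N}. Rescaling with $\widehat f(x):=A^{-1/3}f(A^{2/3}x)$ and $r=A^{2/3}y$ then gives~\eqref{eq:joint} without the factor $\sqrt{f(y)}$, where $\nu$ is now the image of $\ind_{\{A\le1\}}A^{2/3}N$. We conclude as before, with $S(f)$ the length of $I(f)$.
\end{proof}

\end{document}
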